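\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{asp}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Rest}{\mathcal{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sign}

\begin{document}
\title{Polarization of Geometric Opinion Exchange\\
on Networks and with Nonlinear Update Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

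\begin{abstract}
This paper studies geometric opinion exchange, in which agents hold unit vectors
in $\R^d$ and influence one another in random pairs. Two open questions are
considered: whether opinions polarize for every continuous sign-preserving update
rule, and whether they polarize when interactions are confined to a network.
When all pairs interact, we prove that the first answer is yes in every dimension.
The second answer is no. For $d\ge3$ we construct a connected network of eighteen
agents on which the linear rule fails to polarize, with positive probability, from
an open set of initial opinions. On the other hand, the linear rule polarizes
almost surely on every connected network if $d=2$, and in every dimension if the
interaction probabilities are reversible and the step is small. In each positive
result the exceptional initial configurations are identified exactly.
\end{abstract}

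\section{Introduction}\label{sec:int}

Most classical models of opinion formation lead to consensus. In practice,
opinions on unrelated topics often line up in two opposing camps. H\k{a}z\l{}a,
Jin, Mossel, and Ramnarayan \cite{HJMR} proposed a geometric explanation, which was
developed by Gaitonde, Kleinberg, and Tardos \cite{GKT}. An opinion is a unit
vector in $\R^d$. It moves toward an influence with which it is positively
correlated, and away from one with which it is negatively correlated. In the
exchange model of Alidou et al.\ \cite{AB6}, the influence is the opinion of
another agent: at each time a random pair $(i,j)$ is drawn, and $u_i$ is replaced
by the normalization of $u_i+f(\ip{u_i}{u_j})u_j$. The basic question is whether
the opinions polarize, that is, converge to a single pair of antipodal points.

The function $f$ is called stable if it is continuous and preserves signs. The
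known results for stable functions assume that all pairs of agents interact. In
that setting, almost sure polarization from non-separable initial opinions was
proved in \cite{AB6} for $d=2$ and for three agents, and the question was raised
whether it holds for all stable functions in all dimensions. Alidou, Balig\'acs,
and H\k{a}z\l{}a \cite{ABH} proved it in every dimension for the linear rule
$f(A)=\alpha A$. They expect, but do not claim, an extension to other rules
\cite[Remark 1.8]{ABH}. Both papers leave open the case in which agents interact
only along the edges of a network; see \cite[Remark 2.8]{AB6} and
\cite[Remark 1.9]{ABH}.

The difficulty comes from configurations made of tight clusters that are nearly
orthogonal, where the process almost stops. It is shown in \cite{ABH} that the
logarithm of the largest correlation between clusters has a drift bounded away
from zero. No such drift exists for $f(A)=A^3$. On a network there is a further
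obstacle. Clusters that are not adjacent need not be orthogonal, so a third
cluster affects a given pair at first order, and with either sign.

We obtain three results. First, when all pairs interact, polarization holds for
all stable functions, which may even differ from pair to pair
(Theorem \ref{thm:complete}). This answers the question of \cite{AB6}. Second,
the linear rule polarizes on every connected network if $d=2$, and also in every
dimension if the interaction probabilities are reversible and $\alpha$ is small
(Theorem \ref{thm:network}). This includes uniform selection of an edge of any
connected graph. Third, polarization on connected networks is false in general
for $d\ge3$, even for the linear rule with arbitrarily small $\alpha$
(Theorem \ref{thm:counter}). A related failure for deterministic consensus on
spheres with non-symmetric weights was found by Sidorenko and Thunberg \cite{ST}.
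There the attractor is a rotating motion; ours consists of configurations at rest.

Several ideas come from earlier work. The reduction to an escape problem by
merging clusters is due to \cite{AB6}, and the use of sign-consistent pairs of
clusters to \cite{ABH}. Turning an averaged growth estimate into a supermartingale
by taking a small power is a technique from stochastic persistence and the
stability of switching systems \cite{BL,NY}. The role of common invariant
subspaces in the growth of random matrix products goes back to \cite{FK}, and
stability by first approximation is classical \cite{K}. All statements needed
below are proved here.

Section \ref{sec:for} formulates the model and reduces polarization to an escape
property. Section \ref{sec:sta} treats general update functions. Section
\ref{sec:lin} studies networks through linearized systems, and Section
\ref{sec:exa} contains examples, including the counterexample. Section
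\ref{sec:rem} makes some further remarks. The auxiliary results are proved in an
appendix.

\section{Formulation and Auxiliary Results}\label{sec:for}

Let $n,d\ge2$ and let $G$ be a connected undirected graph on $\{1,\dots,n\}$. A
\emph{configuration} is a tuple $u=(u_1,\dots,u_n)$ of unit vectors in $\R^d$, and
$A_{ij}=\ip{u_i}{u_j}$ are its correlations. An \emph{interaction} is an ordered
pair $e=(i,j)$ of neighbors in $G$. It replaces $u_i$ by
\begin{equation}\label{eq:update}
u_i'=\frac{u_i+f_{ij}(A_{ij})u_j}{|u_i+f_{ij}(A_{ij})u_j|}
\end{equation}
and leaves the other opinions unchanged. Primes denote values after an
interaction or a sequence of interactions. A finite sequence of interactions is
called a \emph{word}. The process $u(t)$, $t=0,1,\dots$, is driven by independent
interactions, and $\F_t$ is the $\sigma$-field generated by the first $t$ of them.
Throughout the paper the following holds.

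\begin{asp}\label{asp}
Each interaction $e=(i,j)$ has probability $p_e=p_{ij}\ge p>0$. Each
$f_{ij}:[-1,1]\to\R$ is \emph{stable}: it is continuous and
$\sgn f_{ij}(A)=\sgn A$.
\end{asp}

Put
\[
F=\max_{i,j,A}|f_{ij}(A)|,\qquad
\underline f(r)=\min_{i,j,\,|A|\ge r}|f_{ij}(A)|,\qquad
\omega(r)=\max_{i,j,\,|A|\le r}|f_{ij}(A)|.
\]
Then $\underline f(r)>0$ for $r\in(0,1]$, and $\omega(r)\to0$ as $r\to0$. With
$\varphi=|f_{ij}(A_{ij})|$ and $s=\sgn A_{ij}$, the update reads
\begin{equation}\label{eq:N}
u_i'=(u_i+s\varphi u_j)/N,\qquad \sqrt{1+\varphi^2}\le N\le1+\varphi .
\end{equation}
Given $\sigma_i\in\{\pm1\}$, the vectors $\sigma_iu_i(t)$ follow the same model
with the stable functions $\sigma_i\sigma_jf_{ij}(\sigma_i\sigma_jA)$. We call
this a \emph{change of signs}. It leaves the linear rule unchanged.

A \emph{partition} always means a partition of the agents into blocks that are
connected in $G$. Two distinct blocks are \emph{adjacent} if an edge joins them.
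For a given partition let
\[
h=\max\{1-A_{ik}: i,k\text{ in the same block}\},\qquad
\delta=\max\{|A_{ik}|: i,k\text{ in adjacent blocks}\}.
\]
An interaction is \emph{internal} if its two agents are in the same block, and
\emph{external} otherwise. Its \emph{kick} is $\kappa=\varphi$ if it is external
and $\kappa=0$ if it is internal. We write $\kappa_t$ for the kick between times
$t$ and $t+1$, and $S_t=\kappa_0+\dots+\kappa_{t-1}$.

\begin{defn}
The process \emph{polarizes} if $u(t)$ converges to a configuration with
$u_i=\pm u_j$ for all $i,j$. A configuration is \emph{$G$-separable} if
$\delta=0$ for some partition with at least two blocks.
\end{defn}

For the complete graph this is separability in the sense of \cite{AB6}: the
opinions split into two mutually orthogonal nonempty groups. The $G$-separable
configurations form a set of measure zero.

\begin{lm}\label{lm:basic}
\begin{enumerate}
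\item[(a)] For every partition with at least two blocks and every interaction,
$\delta'=0$ if and only if $\delta=0$.
\item[(b)] Let $C$ be a connected set of agents with $A_{kl}\ge r>0$ for all
$k,l\in C$. Interactions inside $C$ do not decrease $\min_{k,l\in C}A_{kl}$. If
such an interaction $(i,j)$ is repeated $K$ times, then
$u_i'=\lambda u_i+\mu u_j$ with
\[
0\le\lambda\le(1+\underline f(r)^2)^{-K/2},\qquad 0\le\mu\le1\le\lambda+\mu .
\]
\item[(c)] For $C$ as in (b), $i\in C$, and $\gamma>0$, there is a word inside
$C$, of length bounded independently of $u$, after which
$|u_k'-u_i|\le\gamma\max_{l,l'\in C}|u_l-u_{l'}|$ for all $k\in C$.
\item[(d)] If $h<1$, then $h'\le h+2\kappa$.
\end{enumerate}
\end{lm}

By (a), the process cannot polarize from a $G$-separable configuration. For the
converse we use the following property.

\begin{defn}\label{def:escape}
The system has the \emph{escape property} if, after any change of signs and for
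every partition with at least two blocks, there are $\eta,\eps>0$ such that
\[
\PP\{h_t\le1/2\text{ and }\delta_t\ge\eps\text{ for some }t\ge0\}\ge1/2
\quad\text{whenever } h_0\le\eta\text{ and }\delta_0>0.
\]
\end{defn}

The next result is a network version of \cite[Theorem 2.19]{AB6}.

\begin{thm}\label{thm:reduce}
Suppose that the system has the escape property and that $u(0)$ is not
$G$-separable. Then the process polarizes almost surely, and
$\limsup_{t\to\infty}t^{-1}\log|u(t)-u(\infty)|<0$ almost surely.
\end{thm}

\section{Polarization for All Stable Update Functions}\label{sec:sta}

In this section $G$ is complete. Fix a partition with at least two blocks. For
distinct blocks $a,b$, with extrema taken over $i\in a$ and $j\in b$, let
\[
\delta_{ab}=\max|A_{ij}|,\qquad
\psi_{ab}=\max\{0,\ \min A_{ij},\ \min(-A_{ij})\},\qquad
\psi=\max_{a\ne b}\psi_{ab}.
\]
Thus $\psi_{ab}>0$ exactly when all correlations between $a$ and $b$ have the
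same strict sign. Put $c=1/(3+3F)$.

\begin{lm}\label{lm:step}
Suppose that $h\le1/2$.
\begin{enumerate}
\item[(a)] An internal interaction decreases no $\psi_{ab}$.
\item[(b)] If $\delta\le1/2$, an external interaction between $a$ and $b$ gives
$\psi_{ab}'\ge\psi_{ab}$ and $\delta_{ab}'\ge\psi_{ab}+c\kappa$. For every other
pair of blocks, it decreases the corresponding $\psi_{a'b'}$ by at most
$2\kappa\delta$.
\item[(c)] If $\delta\le1/2$, every interaction gives
$c\delta\le\delta'\le2\delta+2\kappa$.
\end{enumerate}
\end{lm}

\begin{lm}\label{lm:pull}
There is $L\ge1$ with the following property. If $h\le1/2$, then for any two
blocks $a,b$ some word of at most $L$ internal interactions gives
$\psi_{ab}'\ge(\psi_{ab}+\delta_{ab})/2$.
\end{lm}

\begin{thm}\label{thm:complete}
Let $G$ be complete and let Assumption \ref{asp} hold. For all $n,d\ge2$, the
process polarizes almost surely, and exponentially fast, from every configuration
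that is not separable.
\end{thm}

\begin{rem}
No monotonicity, symmetry, or growth condition is imposed on $f_{ij}$ near zero.
The escape from nearly orthogonal clusters may therefore be arbitrarily slow, and
the proof measures progress by the total kick $S_t$ rather than by time.
\end{rem}

\begin{proof}
We verify the escape property with $\eta=1/8$. The hypotheses are invariant under
changes of signs, so it suffices to consider the given system. Let $q=p^L$. Choose
$\theta\in(0,1)$, and then $\gamma\in(0,1/2)$, such that
\begin{equation}\label{eq:theta}
(1-q)c^{-L\theta}\le1-q/2,\qquad (2\gamma)^\theta\le1/2 .
\end{equation}
Let $\eps\le1/2$ be so small that $\omega(\eps)\le\min\{\gamma/4,1/16\}$; it will
be reduced once more in Step 1. We may assume $h_0\le1/8$ and $0<\delta_0<\eps$.
Define
\[
\tau=\inf\{t:\ \delta_t\ge\eps\text{ or }S_t\ge1/8\}.
\]
From time $\tau$ on we cancel all external interactions, setting their kicks to
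zero. This does not affect the process up to time $\tau$. Then $S_t\le3/16$ for
all $t$, so $h_t\le1/2$ for all $t$ by Lemma \ref{lm:basic}(d).

If $\tau<\infty$, Lemma \ref{lm:step}(c) gives
$\delta_\tau\le2\eps+2\omega(\eps)$. After $\tau$, each opinion is a nonnegative
combination of the opinions of its block at time $\tau$. These have correlations
at least $1/2$, so the coefficients sum to at most $\sqrt2$. Hence
\begin{equation}\label{eq:deltabound}
\delta_t\le4(\eps+\omega(\eps))\qquad\text{for all }t .
\end{equation}

\textbf{Step 1: The total kick is small.}
By Lemma \ref{lm:step}(a,b), each of the processes $\psi_{ab}(t)+2\eps S_t$ is
nondecreasing. Let $Y_t$ be their sum over all unordered pairs of blocks. By
\eqref{eq:deltabound}, $0\le Y_t\le5n^2(\eps+\omega(\eps))$.

Suppose that $\kappa_t>0$ and that the interaction is between $a$ and $b$. Given
$\F_{t+1}$, the word of Lemma \ref{lm:pull} for this pair is drawn next with
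probability at least $q$. At its end, by Lemma \ref{lm:step}(b), $\psi_{ab}$ is at
least $\psi_{ab}(t)+c\kappa_t/2$. Consequently
\[
\E[Y_{t+L+1}-Y_t\mid\F_{t+1}]\ge qc\kappa_t/2\qquad\text{for all }t .
\]
Taking expectations and summing over $t$ gives
\[
\E S_\tau\le\frac{10(L+1)n^2}{qc}\,(\eps+\omega(\eps)).
\]
We choose $\eps$ so that the right side is at most $1/16$. Then
$\PP\{S_\tau\ge1/8\}\le1/2$.

\textbf{Step 2: The time $\tau$ is finite.}
Let $\Phi=\max\{\psi,\gamma\delta\}$, so that $0<\Phi\le\delta$. We define
stopping times $T_0=0<T_1<\cdots$ until $\tau$ is reached. Given $T_k<\tau$, there
are two cases.

If $\psi\ge\gamma\delta$ at time $T_k$, put $T_{k+1}=T_k+1$. The kick $\kappa$ of
this step is at most $\gamma/4$, so Lemma \ref{lm:step}(a,b) gives
\[
\Phi_{T_{k+1}}\ge\Phi_{T_k}(1-2\kappa/\gamma)\ge\Phi_{T_k}e^{-4\kappa/\gamma}.
\]

If $\psi<\gamma\delta$ at time $T_k$, take the word of Lemma \ref{lm:pull} for a
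pair with $\delta_{ab}=\delta$. Its length $\ell$ lies in $[1,L]$; put
$T_{k+1}=T_k+\ell$. On $\{T_{k+1}<\tau\}$ we always have
$\Phi_{T_{k+1}}\ge c^L\Phi_{T_k}$, by Lemma \ref{lm:step}(c). If the word is
drawn, which has conditional probability at least $q$, then
$\Phi_{T_{k+1}}\ge\delta_{T_k}/2=\Phi_{T_k}/(2\gamma)$. By \eqref{eq:theta},
\[
\E\big[\Phi_{T_{k+1}}^{-\theta}\mathbf 1_{\{T_{k+1}<\tau\}}\mid\F_{T_k}\big]
\le\Phi_{T_k}^{-\theta}\big[(1-q)c^{-L\theta}+q(2\gamma)^\theta\big]
\le\Phi_{T_k}^{-\theta}.
\]

The two cases show that
\[
Z_k=\mathbf 1_{\{T_k<\tau\}}\,\Phi_{T_k}^{-\theta}\exp(-4S_{T_k}/\gamma)
\]
is a nonnegative supermartingale, so it is almost surely bounded. On
$\{\tau=\infty\}$ we have $S_t<1/8$ for all $t$, and therefore
$r:=\inf_k\delta_{T_k}>0$. At each time $T_k$, a pair realizing $\delta_{T_k}$
interacts with conditional probability at least $p$. By the conditional
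Borel--Cantelli lemma this happens infinitely often on $\{\tau=\infty\}$, each
time with a kick of at least $\underline f(r)$. This contradicts the boundedness
of $S_t$. Thus $\tau<\infty$ almost surely.

With probability at least $1/2$ we now have $S_\tau<1/8$, and then
$\delta_\tau\ge\eps$ and $h_\tau\le1/2$. Theorem \ref{thm:reduce} completes the
proof.
\end{proof}

\section{Linearized Systems on Networks}\label{sec:lin}

From now on $G$ is any connected graph and $f_{ij}(A)=\alpha A$ with $\alpha>0$.
The probabilities $p_{ij}$ are \emph{reversible} if $\pi_ip_{ij}=\pi_jp_{ji}$ for
some positive numbers $\pi_i$.

Fix a partition with at least two blocks. Let $v$ be the vector with entries
$v_{ik}=v_{ki}=A_{ik}$, indexed by the unordered pairs of agents in adjacent
blocks. In the maximum norm, $|v|=\delta$. The entries whose index contains $i$
form the \emph{row} of $i$. An interaction $e=(i,j)$ changes only this row, and
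\begin{equation}\label{eq:exact}
v_{ik}'=\frac{v_{ik}+\alpha A_{ij}v_{jk}}{N}\quad(e\text{ internal}),\qquad
v_{ik}'=\frac{v_{ik}+\alpha A_{jk}v_{ij}}{N}\quad(e\text{ external}),
\end{equation}
where $N^2=1+(2\alpha+\alpha^2)A_{ij}^2$. Thus $v'=M_e(u)v$ exactly, where the
matrix $M_e(u)$ is invertible, continuous in $u$, and of norm at most $1+\alpha$.

Let $\Rest=\{u:h=\delta=0\}$. This compact set, which may be empty, consists of
configurations fixed by every interaction. For $u\in\Rest$ we have
$M_e(u)=I+\alpha B_e$, where $B_ev$ vanishes outside the row of $i$ and, with
$\beta=1/(1+\alpha)$,
\begin{equation}\label{eq:Be}
(B_ev)_{ik}=\beta(v_{jk}-v_{ik})\quad(e\text{ internal}),\qquad
(B_ev)_{ik}=A_{jk}v_{ij}\quad(e\text{ external}).
\end{equation}
The \emph{linearized system} at $u\in\Rest$ is
\begin{equation}\label{eq:lin}
v(t+1)=(I+\alpha B_{e_t})v(t),
\end{equation}
where the $e_t$ are the independent interactions and $v(0)$ is arbitrary.

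\begin{prop}\label{prop:expand}
Suppose that for every partition with at least two blocks there is $T$ such that
\eqref{eq:lin} satisfies $\E\log|v(T)|\ge1$ for all $u\in\Rest$ and all
$|v(0)|=1$. Then the system has the escape property.
\end{prop}

\begin{proof}
For a word $w$ of length $T$, let $M_w(u)$ be the product of the matrices in
\eqref{eq:exact} along the trajectory started at $u$. The function
$(u,v)\mapsto\E\log|M_w(u)v|$, with $w$ random, is continuous for $|v|=1$. By
compactness there is $\eta\in(0,1/4)$ such that the original process satisfies
\begin{equation}\label{eq:drift}
\E\log\delta_T\ge\log\delta_0+1/2
\qquad\text{if }h_0\le2\eta\text{ and }0<\delta_0\le\eta .
\end{equation}
Let $h_0\le\eta$ and $0<\delta_0<\eps\le\eta$. Let $\tau$ be the first multiple of
$T$ at which $\delta_t\ge\eps$ or $S_t\ge\eta/2$. By Lemma \ref{lm:basic}(d),
\eqref{eq:drift} applies at all times $kT<\tau$. Since
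$\delta_t\le(1+\alpha)^T\eps$ for $t\le\tau$, summing \eqref{eq:drift} shows that
$\E\tau<\infty$.

By Jensen's inequality,
$\E[\delta_{(k+1)T}\mid\F_{kT}]\ge\frac32\delta_{kT}$ for $kT<\tau$. Summing over
$k$, we obtain
\[
\E\sum_{k:\,kT<\tau}\delta_{kT}\le2(1+\alpha)^T\eps .
\]
The kicks between times $kT$ and $(k+1)T$ add up to at most
$T\alpha(1+\alpha)^T\delta_{kT}$. Hence $\E S_\tau\le\eta/4$ if $\eps$ is small.
With probability at least $1/2$ we then have $S_\tau<\eta/2$, which implies
$\delta_\tau\ge\eps$ and $h_\tau\le2\eta\le1/2$.
\end{proof}

For small steps, growth of \eqref{eq:lin} can be read off from the averaged
matrix. The uniformity in the parameter will be essential.

\begin{lm}\label{lm:small}
Let $B_e(\vartheta)$ be $m\times m$ real matrices depending continuously on
$\vartheta$ in a compact metric space, and let $\bar B=\sum_ep_eB_e$. Suppose
that, for each $\vartheta$, the restriction of $\bar B$ to any nonzero subspace
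invariant under all the $B_e$ has an eigenvalue with positive real part. Then
there is $\alpha_0>0$ such that, for each $\alpha\in(0,\alpha_0)$, the solution of
\eqref{eq:lin} satisfies
\[
\lim_{t\to\infty}\ \inf_{\vartheta,\ |v(0)|=1}\E\log|v(t)|=\infty .
\]
\end{lm}

\begin{thm}\label{thm:network}
Let $G$ be connected and $f_{ij}(A)=\alpha A$. Suppose that either
\begin{enumerate}
\item[(i)] $d=2$, with arbitrary $\alpha>0$ and $p_{ij}>0$; or
\item[(ii)] $d\ge2$, the $p_{ij}$ are reversible, and $0<\alpha<\alpha_0$, where
$\alpha_0>0$ depends only on $G$, $(p_{ij})$, and $d$.
\end{enumerate}
Then the process polarizes almost surely if and only if $u(0)$ is not
$G$-separable. In that case the convergence is exponentially fast.
\end{thm}

\begin{proof}
By Theorem \ref{thm:reduce}, it suffices to verify the hypothesis of Proposition
\ref{prop:expand} for each of the finitely many partitions. Fix one, and let
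$u\in\Rest$.

\textbf{Step 1: The planar case.}
Adjacent blocks are orthogonal and $G$ is connected, so all opinions lie on two
perpendicular lines. After changing the signs of whole blocks, which only changes
signs of coordinates of $v$, every coefficient $A_{jk}$ in \eqref{eq:Be} equals
$1$. An internal interaction now replaces the row of $i$ by a convex combination
of the rows of $i$ and $j$. An external one adds $\alpha v_{ij}$ to every entry in
the row of $i$.

We claim that there is $L$ such that, if $|v|=1$, some word of length at most $L$
makes all entries at least $2$ or all entries at most $-2$. By symmetry suppose
that $v_{ik}=1$, with $i\in a$ and $k\in b$. Averaging repeatedly along spanning
trees of $a$ and $b$ rooted at $i$ and $k$, we make all entries between $a$ and
$b$ at least $1/2$. Repeating an external interaction $(i',k')$ with $i'\in a$ and
$k'\in b$ makes the whole row of $i'$ at least $3$. Averaging along a tree rooted
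at $i'$ then makes all rows of $a$ at least $2$.

Next take an untreated block adjacent to a treated one. The entry of a connecting
edge is at least $2$, so the last two operations can be repeated for this block.
They keep all treated rows at least $2$. Continuing in this way, we treat all
blocks in a bounded number of steps. This proves the claim.

Divide time into windows of length $L$. Call a window successful if it begins with
the word of the claim for the current vector $v/|v|$. This has conditional
probability at least $p^L$. Before the first success, $\log|v|$ loses at most a
constant per window. At the first success, all entries acquire the same sign and
a modulus at least twice the value of $|v|$ at the start of the window. From then
on their smallest modulus never decreases, and it at least doubles in each
successful window. Therefore $\E\log|v(kL)|\ge kp^L\log2-C$, with $C$ independent
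of $u$ and $v(0)$.

\textbf{Step 2: The reversible case.}
We apply Lemma \ref{lm:small} with $\vartheta=(u,\beta)\in\Rest\times[1/2,1]$,
taking $\alpha_0\le1$. For $x\in(\R^d)^n$ define
\[
(Jx)_{ik}=\ip{x_i}{u_k}+\ip{x_k}{u_i}.
\]
For $e=(i,j)$, let $\hat B_ex\in(\R^d)^n$ have only its $i$th component nonzero,
equal to $\beta(x_j-x_i)$ if $e$ is internal and to $(Jx)_{ij}u_j$ if $e$ is
external. Since $u$ is constant on blocks, \eqref{eq:Be} gives $B_eJ=J\hat B_e$.
Put $\hat B=\sum_ep_e\hat B_e$ and
$\ip xy_\pi=\sum_i\pi_i\ip{x_i}{y_i}$. By reversibility,
\begin{equation}\label{eq:form}
\ip{\hat Bx}{y}_\pi=
\sum_{\text{external}}\pi_ip_{ij}(Jx)_{ij}(Jy)_{ij}
-\beta\sum_{\text{internal}}\pi_ip_{ij}\ip{x_i-x_j}{y_i-y_j},
\end{equation}
where the sums run over unordered edges. In particular, $\hat B$ is self-adjoint.

Let $W\ne\{0\}$ be invariant under all the $B_e$. Then $\hat W=J^{-1}(W)$ is
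invariant under all the $\hat B_e$. For internal $e=(i,j)$, the map
$I+B_e/\beta$ copies the row of $j$ onto the row of $i$, and
$I+\hat B_e/\beta$ copies $x_j$ onto $x_i$. Take $v\in W$ with a nonzero entry
between blocks $a$ and $b$. Copying along spanning trees and rescaling, we may
assume that all its entries between $a$ and $b$ equal $1$.

Let $e=(i,j)$ be an interaction with $i\in a$ and $j\in b$. Then $B_ev=Jx$, where
$x_i=u_j$ and all other components of $x$ vanish. Thus $x\in\hat W$. Copying
again, we see that $\hat W$ contains the vector $\tilde x$ equal to $u_j$ on $a$
and to $0$ elsewhere. It is constant on blocks and $(J\tilde x)_{ij}=1$, so
$\ip{\hat B\tilde x}{\tilde x}_\pi>0$ by \eqref{eq:form}.

It follows that $\hat B$ has an eigenvector $y\in\hat W$ with a positive
eigenvalue. The quadratic form \eqref{eq:form} is nonpositive on $\ker J$, so
$Jy\ne0$. Hence $Jy\in W$ is an eigenvector of $\bar B$ with a positive
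eigenvalue, and Lemma \ref{lm:small} applies.
\end{proof}

We also need a criterion in the opposite direction. For $e=(i,j)$, let
$D_e(u)\in(\R^d)^n$ have $i$th component $A_{ij}(u_j-A_{ij}u_i)$ and all other
components zero.

\begin{prop}\label{prop:stable}
Let $u^*$ be a configuration and $\Xi:(\R^d)^n\to\R^m$ a smooth map with
$\Xi(u^*)=0$. Suppose that, as $u\to u^*$ through configurations,
\begin{equation}\label{eq:hyp}
D_e(u)=O(|\Xi(u)|)\ \text{ for all }e,\qquad
\sum_ep_e\,d\Xi(u)D_e(u)=B\,\Xi(u)+o(|\Xi(u)|),
\end{equation}
where all eigenvalues of the matrix $B$ have negative real parts. Then there are
$\alpha_1,r_0,C>0$ with the following property. If $\alpha<\alpha_1$, $r\le r_0$,
and $|u(0)-u^*|\le r/2$, then with probability at least $1-C|u(0)-u^*|/r$ the
process stays within distance $r$ of $u^*$ forever and converges.
\end{prop}

\begin{proof}
Write $D$ for the $i$th component of $D_e(u)$. Then $D\perp u_i$, and $u_i'$ is
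the normalization of $u_i+\alpha D/(1+\alpha A_{ij}^2)$. Hence
$u'=u+\alpha D_e+O(\alpha^2|D_e|)$, and near $u^*$,
\[
\Xi(u')=\Xi(u)+\alpha\,d\Xi(u)D_e(u)+O(\alpha^2|\Xi(u)|).
\]
Let $P$ be the positive definite solution of $B^\top P+PB=-I$, and put
$V=\Xi^\top P\,\Xi$. By \eqref{eq:hyp},
\[
\E V(u')=V(u)-\alpha|\Xi|^2+\alpha\,o(|\Xi|^2)+O(\alpha^2|\Xi|^2)
\le(1-2c_0\alpha)V(u)
\]
for some $c_0>0$, provided that $\alpha<\alpha_1$ and $|u-u^*|\le r_0$ with
$\alpha_1,r_0$ small. In this range
$\E\sqrt{V(u')}\le(1-c_0\alpha)\sqrt{V(u)}$ and
$|u'-u|\le C_0\alpha\sqrt{V(u)}$. Therefore
\[
\sum_{s<t}|u(s+1)-u(s)|+\frac{C_0}{c_0}\sqrt{V(u(t))},
\]
stopped on leaving the ball of radius $r$ about $u^*$, is a nonnegative
supermartingale. The expected length of the stopped path is thus at most a
constant times $|u(0)-u^*|$. Leaving the ball requires length at least $r/2$, and
a path of finite length converges. Markov's inequality finishes the proof.
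\end{proof}

\section{Examples}\label{sec:exa}

\begin{exam}
Theorem \ref{thm:complete} covers the rules $f(A)=\sgn(A)|A|^\nu$ for all
$\nu>0$, as well as the rule of \cite{AB6} with different slopes for $A>0$ and
$A<0$. Theorem \ref{thm:network}(ii) covers the two usual ways to run the process
on a connected graph. One may choose an oriented edge uniformly, in which case
$\pi_i=1$. Or one may choose a uniform agent who then listens to a uniform
neighbor, in which case $\pi_i=\deg i$. In all these cases, independent uniformly
distributed initial opinions polarize almost surely.
\end{exam}

The next example shows that the conclusion of Theorem \ref{thm:network} can fail
when $d\ge3$ and the probabilities are not reversible.

\begin{exam}\label{ex:hex}
Let $G$ be a hexagon of \emph{hubs}, indexed by $a\in\mathbb Z/6\mathbb Z$, with
two \emph{leaves} attached to each hub. Write $x_a$ for the opinion of hub $a$,
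and $x_{a,1},x_{a,2}$ for the opinions of its leaves. For $\eps,\nu>0$, take
probabilities proportional to the following weights:
\[
\begin{array}{ll}
\text{hub }a\text{ listens to hub }a+1: & 1,\\
\text{hub }a\text{ listens to hub }a-1: & \nu,\\
\text{hub }a\text{ listens to each of its leaves}: & 0.7,\\
\text{leaf }(a,r)\text{ listens to hub }a: & \eps^r\quad(r=1,2).
\end{array}
\]
Let $\xi_1,\dots,\xi_6\in\R^3\subset\R^d$ be the normalizations of
\[
(1,1,0),\quad(1,-1,1),\quad(0,1,1),\quad(1,1,-1),\quad(1,0,1),\quad(-1,1,1).
\]
Then $\xi_a\perp\xi_{a+1}$, while $\rho_a=\ip{\xi_a}{\xi_{a+2}}$ equals $1/2$ for
odd $a$ and $-1/3$ for even $a$. Let $u^*$ be the configuration with
$x_a=x_{a,1}=x_{a,2}=\xi_a$.
\end{exam}

\begin{thm}\label{thm:counter}
Let $d\ge3$. There are $\eps,\nu,\alpha_1>0$ such that, for every
$\alpha\in(0,\alpha_1)$, the probability of polarization in Example \ref{ex:hex}
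tends to $0$ as $u(0)\to u^*$. In particular, almost sure polarization fails on a
nonempty open set of configurations that are not $G$-separable.
\end{thm}

\begin{proof}
We apply Proposition \ref{prop:stable} with $\Xi=(z,y)$, where
$z_a=\ip{x_a}{x_{a+1}}$ and $y_{a,r}=x_{a,r}-x_a\in\R^d$. The nonzero component of
$D_e$ is $\pm y_{a,r}+O(|y_{a,r}|^2)$ on a leaf edge. It is
$z_a\xi_{a+1}+o(|\Xi|)$ when hub $a$ listens to hub $a+1$, and
$z_{a-1}\xi_{a-1}+o(|\Xi|)$ when it listens to hub $a-1$. Thus \eqref{eq:hyp}
holds. Up to a positive factor, $B$ is the matrix of the linear system
\begin{equation}\label{eq:ode}
\begin{gathered}
\dot z_a=\ip{g_a}{\xi_{a+1}}+\ip{g_{a+1}}{\xi_a},\qquad
\dot y_{a,r}=-\eps^ry_{a,r}-g_a,\\
g_a=0.7(y_{a,1}+y_{a,2})+z_a\xi_{a+1}+\nu z_{a-1}\xi_{a-1}.
\end{gathered}
\end{equation}
It suffices to show that all eigenvalues of \eqref{eq:ode} have negative real
parts for $\nu=0$ and some $\eps>0$. By continuity, the same then holds for small
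$\nu>0$.

Let $\nu=0$, and let $s$ be an eigenvalue with $\operatorname{Re}s\ge0$ and
eigenvector $(z,y)$. Then $y_{a,r}=-g_a/(s+\eps^r)$, and so
\[
H(s)g_a=z_a\xi_{a+1},\qquad
H(s)=1+\frac{0.7}{s+\eps}+\frac{0.7}{s+\eps^2}.
\]
Here $\operatorname{Re}H(s)\ge1$. If $z=0$, then $g=0$ and $y=0$; hence $z\ne0$.
The equation for $z_a$ becomes $(sH(s)-1)z_a=\rho_az_{a+1}$. Going around the
hexagon, we find $(sH(s)-1)^6=\prod_a\rho_a=-1/216$. Therefore
\begin{equation}\label{eq:six}
\Lambda:=s+0.7\,\frac{s}{s+\eps}+0.7\,\frac{s}{s+\eps^2}
\ \in\ \Big\{1\pm\frac{\mathrm i}{\sqrt6},\ \
1\pm\frac1{\sqrt8}\pm\frac{\mathrm i}{\sqrt{24}}\Big\}.
\end{equation}
Each of these six points has real part less than $1.4$. Its squared distances to
$0.35$ and to $1.05$ both exceed $0.129$, whereas $0.35^2=0.1225$. So none of them
lies in the closed discs $\Delta_1$ and $\Delta_2$ with diameters $[0,0.7]$ and
$[0.7,1.4]$.

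Suppose that such eigenvalues $s$ exist along a sequence $\eps\to0$. Since
$\operatorname{Re}s\ge0$, both fractions in \eqref{eq:six} lie in the closed disc
with diameter $[0,1]$. Along a subsequence, $\Lambda$ is constant and one of the
following cases occurs.
\begin{itemize}
\item $|s|/\eps\to\infty$. Both fractions tend to $1$, so
$\operatorname{Re}\Lambda\ge1.4$.
\item $s=O(\eps)$ and $|s|/\eps^2\to\infty$. The second fraction tends to $1$, so
$\Lambda\in\Delta_2$.
\item $s=O(\eps^2)$. The first fraction tends to $0$, so $\Lambda\in\Delta_1$.
\end{itemize}
Each case is impossible. Hence Proposition \ref{prop:stable} applies for small
$\eps$ and then small $\nu$. A sufficiently small closed ball about $u^*$ contains
no polarized configuration, which proves the first assertion. The second follows
because the $G$-separable configurations form a closed set of measure zero.
\end{proof}

\section{Further Remarks}\label{sec:rem}

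Theorem \ref{thm:complete} and Theorem \ref{thm:counter} show that full support of
the interaction probabilities is more than a technical assumption. For the weights
of Theorem \ref{thm:counter}, giving every missing pair an arbitrarily small
positive probability restores almost sure polarization from all non-separable
configurations.

The counterexample combines two effects. Because $\prod_a\rho_a<0$, the hexagon
without leaves has no real unstable mode; its unstable modes all oscillate. The
leaves remember earlier opinions of their hub on two time scales, and this memory
damps the oscillations. In the plane the sign condition cannot occur. For
reversible probabilities, \eqref{eq:form} always provides a real unstable mode.

Two cases are not decided here: reversible networks with $d\ge3$ and
$\alpha\ge\alpha_0$, and general stable functions on networks that are not
complete. Our exponential rates are asymptotic, and we do not estimate how the
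time to polarization depends on $n$.

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lm:basic}]
(a) For an internal interaction $(i,j)$, and $k$ in a block adjacent to that of
$i$, we have $NA_{ik}'=A_{ik}+s\varphi A_{jk}$ and $A_{jk}'=A_{jk}$. This gives
both implications. For an external interaction,
$|A_{ij}'|=(|A_{ij}|+\varphi)/N$. So either of $\delta=0$ and $\delta'=0$ forces
$A_{ij}=0$, in which case nothing moves.

(b) One interaction gives $u_i'=\lambda u_i+\mu u_j$ with $\lambda=1/N$ and
$\mu=\varphi/N$. Since $\lambda+\mu\ge1$, the minimal correlation in $C$ does not
decrease. Each repetition divides the coefficient of $u_i$ by at least
$(1+\underline f(r)^2)^{1/2}$. The bounds $\mu\le1\le\lambda+\mu$ follow from
$|u_i'|=1$ and $A_{ij}>0$.

(c) In the notation of (b), $u_i'=(\lambda+\mu)u_j+\lambda(u_i-u_j)$ has norm one.
Hence $\lambda+\mu-1\le\lambda|u_i-u_j|$, and so
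$|u_i'-u_j|\le2\lambda|u_i-u_j|$. Take a spanning tree of $C$ rooted at the given
agent. Treating parents before children, let each other agent listen $K$ times to
its parent. By (b), the diameter of the opinions in $C$ never increases. The
assertion follows once $2n(1+\underline f(r)^2)^{-K/2}\le\gamma$.

(d) For internal interactions use (b). For external ones, \eqref{eq:N} gives
$|u_i'-u_i|\le2\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduce}]
There are finitely many partitions and changes of signs, so the same
$\eta,\eps\in(0,1/2]$ can be used for all of them in Definition \ref{def:escape}.
By Lemma \ref{lm:basic}(a), $\delta_t>0$ at all times for every partition with at
least two blocks.

Suppose that $h\le\eta$ for such a partition. With probability at least $1/2$, the
process reaches a configuration in which $h\le1/2$ and $|A_{ij}|\ge\eps$ for some
$i\in a$ and $j\in b$, where $a$ and $b$ are adjacent. Changing the signs of $b$
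if necessary, assume $A_{ij}\ge\eps$. By Lemma \ref{lm:basic}(c), a word of
bounded length brings all opinions of $a$ within $\eps/4$ of $u_i$ and all
opinions of $b$ within $\eps/4$ of $u_j$. All correlations in the connected set
$a\cup b$ are then at least $\eps/2$. Merge $a$ and $b$. By Lemma
\ref{lm:basic}(c) again, a further word of bounded length gives $h\le\eta$ for the
new partition.

Let $\mathcal A$ be the set of configurations in which, after a change of signs,
all correlations are at least $1/2$. Start with the partition into singletons, for
which $h=0$, and repeat the argument above $n-1$ times. It shows that
$\mathcal A$ is reached with probability at least some $q_0>0$, uniformly over all
initial configurations that are not $G$-separable. By the Markov property and
L\'evy's zero--one law, $\mathcal A$ is reached almost surely.

In $\mathcal A$, after the change of signs, the diameter of the set of opinions
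never increases. By Lemma \ref{lm:basic}(c), there is $L$ such that it is halved
in any $L$ consecutive steps with conditional probability at least $p^L$. It
therefore tends to zero exponentially fast, almost surely. Each step moves an
opinion by at most the diameter, so all opinions converge exponentially fast to a
common limit. Undoing the change of signs gives the result.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:step}]
Let the interaction be $(i,j)$.

(a) The correlations of $i$ with any other block are replaced by
$\lambda A_{ik}+\mu A_{jk}$, with $\lambda,\mu\ge0$ and $\lambda+\mu\ge1$. So no
$\psi_{ab}$ decreases.

(b) Let $i\in a$ and $j\in b$. If $\psi_{ab}>0$, all correlations between $a$ and
$b$ have sign $s$. For $k\in b$ we then have $A_{jk}\ge1/2\ge sA_{ik}>0$, so
\[
sA_{ik}'\ge\frac{sA_{ik}+\kappa/2}{1+\kappa}\ge sA_{ik}.
\]
Thus $\psi_{ab}'\ge\psi_{ab}$. Moreover,
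\begin{equation}\label{eq:gain}
|A_{ij}'|\ge\frac{|A_{ij}|+\kappa}{1+\kappa}\ge|A_{ij}|+\frac{\kappa}{2+2F}
\ge\psi_{ab}+c\kappa .
\end{equation}
If $k$ lies in a third block, then
$|A_{ik}'-A_{ik}|\le\kappa|A_{jk}|+(N-1)|A_{ik}|\le2\kappa\delta$.

(c) The upper bound follows from $\lambda,\mu\le1$ in the internal case and from
$|u_i'-u_i|\le2\kappa$ in the external case. For the lower bound we may assume
$\delta=|A_{ik}|$ with $k$ outside the block of $i$, since otherwise
$\delta'\ge\delta$. We have $A_{ik}=NA_{ik}'-s\varphi A_{jk}$. In the internal
case $|A_{jk}|\le\delta'$, so $\delta\le(1+2F)\delta'$. In the external case
$\kappa\le(2+2F)\delta'$ by \eqref{eq:gain}, so $\delta\le(3+3F)\delta'$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:pull}]
Choose $i^*\in a$ and $j^*\in b$ with $|A_{i^*j^*}|=\delta_{ab}$. By symmetry
assume $A_{i^*j^*}=\delta_{ab}$. Let every other agent of $a$ listen $K$ times to
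$i^*$, and every other agent of $b$ listen $K$ times to $j^*$. By Lemma
\ref{lm:basic}(b), for a fixed large $K$ and all $i\in a$, $j\in b$,
\[
A_{ij}'=\lambda\tilde\lambda A_{ij}+\lambda\tilde\mu A_{ij^*}
+\mu\tilde\lambda A_{i^*j}+\mu\tilde\mu\,\delta_{ab},
\]
where $\lambda,\tilde\lambda\in[0,0.1]$, $\mu,\tilde\mu\in[0.9,1]$, and
$\lambda+\mu$ and $\tilde\lambda+\tilde\mu$ are at least $1$. If $\psi_{ab}=0$,
this is at least $(0.81-0.21)\delta_{ab}$. If $\psi_{ab}>0$, all the old
correlations are at least $\psi_{ab}$, and it is at least
$\psi_{ab}+0.81(\delta_{ab}-\psi_{ab})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:small}]
By compactness it suffices to work in a small neighborhood of a given
$\vartheta_0$. Choose $\lambda>0$ such that every eigenvalue of
$\bar B(\vartheta_0)$ has real part either at most $0$ or greater than $4\lambda$.
Near $\vartheta_0$, the two groups of eigenvalues define a continuous
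$\bar B$-invariant splitting $\R^m=E_-\oplus E_+$; write $v=v_-+v_+$. We use an
inner product, depending continuously on $\vartheta$, for which the splitting is
orthogonal and
\[
\ip{\bar Bv}{v}\le\lambda|v|^2\ \text{ on }E_-,\qquad
\ip{\bar Bv}{v}\ge4\lambda|v|^2\ \text{ on }E_+ .
\]
The associated norms are uniformly equivalent to the original one. Below, $\alpha$
is small, and the positive constants $c,C,C_1,C_2$ do not depend on $\alpha$,
$\vartheta$, or $v(0)$. Let $\C=\{v:|v_+|\ge|v_-|\}$.

\textbf{Step 1: The cone is rarely left.}
Group the steps into runs of $n_0=\lceil1/\alpha\rceil$. Call a run good if the
product $P$ of its matrices satisfies $\|P-e^{\bar B}\|\le\chi$. We fix $\chi>0$
so small that, for a good run,
\begin{equation}\label{eq:cone}
\begin{aligned}
v\in\C&\ \Longrightarrow\ Pv\in\C\ \text{ and }\ |(Pv)_+|\ge e^{3\lambda}|v_+|,\\
v\notin\C&\ \Longrightarrow\ |(Pv)_-|\le e^{2\lambda}|v_-| .
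\end{aligned}
\end{equation}
A run fails to be good with probability at most $Ce^{-c/\alpha}$. To see this,
split it into $r$ nearly equal parts, with $r$ fixed and large. By Hoeffding's
inequality, outside an event of that probability, the frequency of each $e$ in
each part is within $1/r$ of $p_e$. The product over a part is then
$I+\bar B/r+O(r^{-2}+\alpha)$, whence $\|P-e^{\bar B}\|=O(r^{-1}+r\alpha)$.

An \emph{epoch} consists of $K=\lceil(m+1)\lambda^{-1}\log(1/\alpha)\rceil$ runs,
that is, of $T=Kn_0$ steps. All its runs are good except with probability
$b\le CKe^{-c/\alpha}$. Each step changes $\log|v|$ by at most $C\alpha$, so an
epoch changes it by at most $C_1K$.

\textbf{Step 2: The cone is reached with polynomial probability.}
For a word $w$, let $B_w$ be the corresponding product of the $B_e$, with
$B_w=I$ for the empty word. The subspaces
\[
\{v:(B_wv)_+=0\text{ for all words }w\text{ of length at most }l\}
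\]
decrease in $l$ and are constant for $l\ge m$. Their limit lies in $E_-$ and is
invariant under all the $B_e$. At $\vartheta_0$ it is therefore $\{0\}$. By
continuity, for $\vartheta$ near $\vartheta_0$ and $|v(0)|=1$, some word $w$ of
length at most $m$ has $|(B_wv(0))_+|\ge c$.

Write each factor of $B_w$ as $\alpha^{-1}[(I+\alpha B_e)-I]$ and expand. We find
a subword, of some length $l\le m$, after which $|v(l)_+|\ge c2^{-m}\alpha^m$. It
is drawn with probability at least $p^m$. From then on the conditional mean of
$v(t)$ evolves by $I+\alpha\bar B$, which preserves the splitting and expands
$E_+$ by a factor of at least $1+4\lambda\alpha$. Hence, decreasing $c$ and using
the choice of $K$,
\[
\E|v(T)|\ge c\alpha^me^{3\lambda K}\ge c\alpha^{-1}e^{2\lambda K}
\ge3e^{2\lambda K}.
\]
If all runs are good and $v(T)\notin\C$, then by \eqref{eq:cone} the vector was
outside $\C$ at the start of every run, and $|v(T)|\le\sqrt2e^{2\lambda K}$. In
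all cases $|v(T)|\le e^{C_1K}$. Comparing these bounds gives
$e^{C_1K}(\PP\{v(T)\in\C\}+b)\ge1$, and so
\[
\PP\{v(T)\in\C\}\ge\alpha^{C_2}.
\]

\textbf{Step 3: Growth.}
Let $q_k=\PP\{v(kT)\notin\C\}$. Steps 1 and 2 give
$q_{k+1}\le(1-\alpha^{C_2})q_k+b$, and therefore
\[
q_k\le(1-\alpha^{C_2})^k+b\alpha^{-C_2}.
\]
The last term tends to $0$ as $\alpha\to0$. An epoch that starts in $\C$ and has
only good runs increases $\log|v|$ by at least
$3\lambda K-\log\sqrt2\ge2\lambda K$. Any other epoch decreases it by at most
$C_1K$. Thus, for each sufficiently small $\alpha$, there is $k_0(\alpha)$ such
that every epoch after the $k_0(\alpha)$th increases $\E\log|v|$ by at least
$\lambda K$. This holds uniformly in $\vartheta$ and $v(0)$, and the lemma follows.
\end{proof}

\end{document}
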